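\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\del}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}

\title{\bf The Exact Rate of Soliton Scattering\\ in Noncommutative Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-solitons on the noncommutative space-time $[x,t]=i\theta$ have the same
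asymptotic shapes, velocities and phase shifts as commutative ones. We determine
how fast this asymptotic state is reached, for any number $N\ge2$ of solitons and
without expanding in $\theta$. For the KdV equation the decay exponent of the
remainder is exactly $\min\{\gamma_0,\pi/(k_N|\theta|)\}$, where $\gamma_0$ is the
commutative exponent and $1/k_N$ is the width of the narrowest soliton. Scattering
is therefore strictly slower than in the commutative theory above a critical value
of $|\theta|$. In that regime the leading remainder is a ripple of universal shape
on the narrowest soliton, and its amplitude never vanishes. We obtain the same
ripple for families of $N$-soliton solutions of the KP-I and anti-self-dual
Yang-Mills equations.
\end{abstract}

\section{Introduction}

Exact multi-soliton solutions of noncommutative (NC) integrable equations go back
to the quasideterminant formulas of Etingof, Gelfand and Retakh \cite{EGR}.
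On Moyal spaces the fields are ordinary functions, so one can ask how the solitons
scatter. Dimakis and M\"uller-Hoissen \cite{DMH} observed that each correction in
the $\theta$-expansion of a KdV multi-soliton disappears as $t\to\pm\infty$.
Paniak \cite{Paniak} found the commutative asymptotics for two KP solitons.
Hamanaka \cite{Hamanaka} and Hamanaka and Okabe \cite{HO} reached this conclusion
for $N$ solitons of the KdV and KP equations, and \cite{HO} also treats two
solitons of the anti-self-dual Yang-Mills (ASDYM) equation. The extension to $N$
ASDYM solitons is due to Gilson, Hamanaka, Huang and Nimmo \cite{GHHN}.
(For later work on the commutative phase shifts, see \cite{HH,Huang}.)

These noncommutative results identify the limit by formal arguments. They use
formal series, or they assume that star-inverses exist and that limits can be
taken inside them. They give no estimate of the remainder. Since the star-product
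is nonlocal, the remainder need not resemble the commutative one.

Here we find its exact decay exponent. Let $u$ be an $N$-soliton solution of the
NC KdV equation with wave numbers $0<k_1<\dots<k_N$, $N\ge2$. Let $u_+$ and $u_-$
be the sums of the outgoing and incoming commutative solitons. We prove that for
every real $\theta\neq0$
\begin{equation}\label{rate}
 \limsup_{t\to\pm\infty}\frac1{|t|}\log\sup_x|u-u_\pm|
 =-\min\Big\{\gamma_0,\ \frac{\pi}{k_N|\theta|}\Big\},
\end{equation}
where $\gamma_0=\min_j2k_j(k_{j+1}^2-k_j^2)$ is the commutative exponent.
Thus there is a transition at $|\theta|=\theta_c:=\pi/(k_N\gamma_0)$.
For $|\theta|>\theta_c$ we prove that, uniformly in $x$,
\begin{equation}\label{ripple}
 u-u_\pm=r_\pm\,t^2e^{-\pi|t|/(k_N|\theta|)}
 \Big[\sinc'\Big(\frac{2tX_\pm}{|\theta|}\Big)+O\Big(\frac1{|t|}\Big)\Big],
 \qquad r_\pm>0 .
\end{equation}
Here $\sinc z=\sin z/z$, and $X_\pm$ is the coordinate $x$ measured from the center
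of the $N$-th soliton. So the commutative phase shifts hold at finite $\theta$, but
above $\theta_c$ the value of $|\theta|$ can be read off from the approach to the
limit.

The exponent has a heuristic explanation, which the proofs do not use. A Fourier
mode of wave number $p$ extends over a time interval of length $|\theta p|$
(cf.\ \cite{SST}). At time $t$ the modes with $|\theta p|>2|t|$ still reach the
collision, and their weight in the narrowest soliton is about $e^{-\pi|p|/(2k_N)}$.

We regard exponentials of the coordinates as self-adjoint operators, as is done for
quantum mirror curves \cite{KM}. The estimates use the exponential weights of Combes
and Thomas \cite{CT}. The leading term is found by moving a weight across a pole,
an idea familiar from Kondrat'ev's work on conical points \cite{Kondratev}.

Section 2 recalls the star-product at finite $\theta$. Section 3 proves an
asymptotic theorem for the inverse of a Gram-type matrix. Section 4 deduces
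\eqref{rate} and \eqref{ripple} for the KdV and KP-I equations, and section 5
treats the ASDYM equation.

\section{Star-Products at Finite Noncommutativity}

We take $[x,t]_\star=i\theta$, and all other coordinates are commuting parameters.
Complex conjugation reverses the sign of $\theta$, so we assume $\theta>0$.

On $L^2(\mathbb R,ds)$ put $\hat t=s$ and $\hat x=i\theta\del_s$. The inner product
is antilinear in its first argument. An operator $A$ with kernel $A[s,s']$ has the
Weyl symbol
\begin{equation}\label{weyl}
 A(x,t)=\int A[t+\tfrac\sigma2,t-\tfrac\sigma2]\,e^{i\sigma x/\theta}\,d\sigma .
\end{equation}
Let $\cB$ be the space of smooth functions of $(x,t)$ which are bounded together
with all their derivatives. We use the following standard facts, which include the
theorems of Calder\'on-Vaillancourt and Beals.

\begin{prop}[\cite{Beals}; \cite{Zworski}, Chapters 4 and 8]\label{beals}
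A tempered distribution lies in $\cB$ if and only if it and all its derivatives are
symbols of bounded operators. The norms of these operators define the topology of
$\cB$. The space $\cB$ is closed under the Moyal product in its integral form, and
this product corresponds to composition of operators.
\end{prop}

We identify operators with their symbols and usually omit $\star$. Then
$\del_xA=(i/\theta)[s,A]$, and self-adjoint operators have real symbols. A function
of a single real linear form corresponds to the same function of the associated
self-adjoint operator. The calculus is covariant under translations, the shears
$x\mapsto x+vt$ and the reflection $(x,t)\mapsto(-x,-t)$.

For real $\alpha,\beta$, the expression $e^{\alpha s}Ae^{\beta s}$ is understood as
a sesquilinear form on $C_c^\infty(\mathbb R)$. By \eqref{weyl},
\begin{equation}\label{weight}
 e^{\alpha s}Ae^{\alpha s}\quad\mbox{has the symbol}\quad e^{2\alpha t}A(x,t),
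\end{equation}
where the last product is the pointwise one. Put
$H_\alpha=\{f:e^{\alpha s}f\in L^2\}$. Let $\cA(\kappa)$ be the $*$-algebra of
operators $A$ such that $e^{\alpha s}Ae^{-\alpha s}$ is bounded for all
$|\alpha|<\kappa$. Its elements act boundedly on these spaces $H_\alpha$. The
actions agree on intersections, in which $C_c^\infty$ is dense.

\section{Asymptotic Behavior of the Inverse Gram Matrix}

\subsection{Definition and main estimate}

Let $C$ be a constant positive definite Hermitian $N\times N$ matrix. Let
$k_j,v_j,\delta_j$ be real numbers with
\begin{equation}\label{order}
 0<k_1<\dots<k_N,\qquad v_1<\dots<v_N .
\end{equation}
We define
\[
 E_j=e^{-2k_j(x+v_jt)-\delta_j},\qquad E=\diag(E_j),\qquad M=(E+C)^{-1},
\]
\[
 \kappa_j=\frac{\pi}{2k_j\theta},\qquad \gamma_{jl}=2k_j(v_l-v_j)\quad(j<l),\qquad
 \gamma_0=\min_j\gamma_{j,j+1}.
\]
The operator $E+C$ is self-adjoint on the domain of $E$, and $E+C\ge C$. So $M$
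exists and $\|M\|\le\|C^{-1}\|$. Note that $\gamma_{jl}>\gamma_0$ if $l>j+1$.

For a complex diagonal matrix $\Lambda$ write
$\del_\Lambda=\sum_j\Lambda_j\,\del/\del\delta_j$. Translations act by shifting the
$\delta_j$. Hence $\del_x$ and $\del_t$ are the derivations $\del_\Lambda$ with
$\Lambda_j=2k_j$ and $\Lambda_j=2k_jv_j$.

\begin{prop}\label{basic}
The entries of $M$ belong to $\cB$ and to $\cA(\kappa_N)$. They depend smoothly on
$\delta$, and
\begin{equation}\label{riccati}
 \del_\Lambda M=M\Lambda(1-CM)=(1-MC)\Lambda M .
\end{equation}
\end{prop}

\begin{proof}
Since $EM=1-CM$, for small real $\Lambda$ we have
\[
 M(\delta+\Lambda)=M\big[1+(e^{-\Lambda}-1)(1-CM)\big]^{-1}.
\]
So $M$ is norm-analytic in $\delta$, and Proposition \ref{beals} applies. The first
formula in \eqref{riccati} follows, and the second is its adjoint. Both extend
linearly to complex $\Lambda$.

The translation $x\mapsto x+z$ turns $E+C$ into $G(z)=\diag(e^{-2k_jz})E+C$. If
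$|{\rm Im}\,z|<\theta\kappa_N$, then $|(k_N-2k_j)\,{\rm Im}\,z|<\pi/2$, and hence
\[
 {\rm Re}\big(e^{ik_N{\rm Im}\,z}\la f,G(z)f\ra\big)\ge\cos(k_N{\rm Im}\,z)\la f,Cf\ra .
\]
The same holds for $G(z)^*=G(\bar z)$. Thus $G(z)^{-1}$ is bounded and holomorphic
in this strip. For real $z$ it equals $e^{izs/\theta}Me^{-izs/\theta}$. Continuing
the matrix elements on $C_c^\infty$ to $z=-i\theta\alpha$ gives
$e^{\alpha s}Me^{-\alpha s}=G(-i\theta\alpha)^{-1}$.
\end{proof}

There is a unique lower triangular matrix with unit diagonal whose columns $\eta_j$
satisfy $\eta_j^*C\eta_l=0$ for $j\ne l$. Put
\begin{equation}\label{Mplus}
 \Delta_j=\eta_j^*C\eta_j,\qquad M_+=\sum_{j=1}^N\frac{\eta_j\eta_j^*}{E_j+\Delta_j}.
\end{equation}
This function does not depend on $\theta$. Let $\be$ be the $N$-th standard basis
vector.

\begin{thm}\label{main}
Let $N\ge2$.
\begin{enumerate}
\item[(i)] If $0\le\gamma\le\gamma_0$ and $\gamma<2\kappa_N$, then $M-M_+$ and all
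its derivatives in $x,t,\delta$ are $O(e^{-\gamma t})$, uniformly in $x$.
\item[(ii)] Suppose that $2\kappa_N\le\gamma_0$, that $2\kappa_N<\gamma_{N-1,N}$,
and that $C_{jN}\ne0$ for some $j<N$. Put
$X=x+v_Nt+(\delta_N+\log C_{NN})/(2k_N)$. There is $r>0$ such that for each
$l\ge0$, uniformly in $x$ and $t\ge1$,
\[
 \del_x^l\Big[M-M_+-r\,t\,e^{-2\kappa_Nt}\sinc\Big(\frac{2tX}\theta\Big)\be\be^*\Big]
 =O(t^le^{-2\kappa_Nt}).
\]
\end{enumerate}
\end{thm}

The proof takes up the rest of this section. We write $k=k_N$, $\kappa=\kappa_N$
and $\Delta=C_{NN}$. After a shear and a translation we may assume that $X=x$. For
$j<N$, $E_j$ is then a function of $x-d_jt$, where $d_j=v_N-v_j>0$. Put
\[
 q=\frac{E_N}{E_N+\Delta}=\frac1{1+e^{2kx}},\qquad m_j=\frac1{1+E_j}\quad(j<N).
\]
The case $N=1$ of Proposition \ref{basic} shows that $q\in\cA(\kappa)$ and
$m_j\in\cA(\kappa_j)$.

\subsection{Separation of the narrowest soliton}

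A prime on a matrix denotes its upper left block of size $N-1$. Write
\[
 C=\begin{pmatrix}C'&c\\c^*&\Delta\end{pmatrix},\quad
 L=\begin{pmatrix}1\\-c^*/\Delta\end{pmatrix},\quad
 \tilde C=C'-\frac{cc^*}\Delta,\quad \tilde M=(E'+\tilde C)^{-1},
\]
\[
 \psi=-L\tilde Mc,\qquad V=\be^*\psi=\frac{c^*\tilde Mc}{\Delta}\ge0,\qquad
 n=(q^{-1}+V)^{-1}.
\]
The matrix $\tilde M$ is of the same type as $M$, with $N-1$ solitons.

\begin{lem}\label{split}
We have $n=1-(CMC)_{NN}/\Delta$, so that $n\in\cA(\kappa)$. Moreover
\begin{align}
 M-M_+&=L(\tilde M-\tilde M_+)L^*+R/\Delta,\label{recursion}\\
 R&:=(q-n)\be\be^*-\psi n\be^*-\be n\psi^*-\psi n\psi^* .\label{R}
\end{align}
\end{lem}

\begin{proof}
Let $M^0$ be the inverse of $\diag(E',0)+C$. Since $L^*CL=\tilde C$ and
$L^*C\be=0$,
\[
 M^0=L\tilde ML^*+\be\be^*/\Delta,\qquad M^0\be=(\be+\psi)/\Delta .
\]
Let $f=Mg$ and $h=E_Nf_N$. Then $f=M^0(g-\be h)$. As
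$\Delta E_N^{-1}+1=q^{-1}$, the last component of this equation gives
$h=n(\be+\psi)^*g$. Therefore
\[
 M=L\tilde ML^*+\big[\be\be^*-(\be+\psi)n(\be+\psi)^*\big]/\Delta .
\]
On the other hand $\eta_N=\be$ and $\eta_j=L\tilde\eta_j$ for $j<N$, so
$M_+=L\tilde M_+L^*+(1-q)\be\be^*/\Delta$. This proves \eqref{recursion}.

Finally take $g=C\be\phi$ with $\phi\in L^2$. Then $M^0g=\be\phi$, so
$h=\Delta n\phi$. Comparing with $h=\be^*(1-CM)g$ gives the formula for $n$.
\end{proof}

With $m=\diag(m_j)$, the resolvent identity gives
\begin{equation}\label{resolvent}
 n=q-qVn=q-nVq,\qquad
 \tilde M=m\big[1+(1-\tilde C)\tilde M\big]=\big[1+\tilde M(1-\tilde C)\big]m .
\end{equation}
Hence every term of $R$ contains a factor $qm_j$ or $m_jq$. We estimate these
factors next.

\subsection{The upper bound}

\begin{lem}\label{overlap}
Let $j<N$, $h\ge k_j$ and $q_h=(1+e^{2hx})^{-1}$. Suppose that
\[
 |\alpha|<\frac{\pi}{2h\theta},\qquad|\beta|<\kappa_j,\qquad0\le\alpha+\beta\le\gamma_{jN}.
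\]
Then $e^{\alpha s}q_hm_je^{\beta s}$ is bounded. It is of trace class if
$0<\alpha+\beta<\gamma_{jN}$.
\end{lem}

\begin{proof}
Put $d=d_j$. The unitary maps
\[
 \hat f(a)=\int e^{ias/\theta}f(s)\frac{ds}{\sqrt{2\pi\theta}},\qquad
 \check g(b)=\int e^{i(bs+ds^2/2)/\theta}g(s)\frac{ds}{\sqrt{2\pi\theta}}
\]
turn $\hat x$ and $\hat x-d\hat t$ into multiplication by $a$ and $b$. For
$f,g\in C_c^\infty$, the functions $\hat f,\check g$ are entire and decrease rapidly
in horizontal strips. The Fresnel integral gives, with
$c_0=(2\pi i\theta d)^{-1/2}$,
\[
 \la e^{\alpha s}f,q_hm_je^{\beta s}g\ra
 =c_0\iint\overline{\hat f(a-i\theta\alpha)}\,q_h(a)\,e^{\frac{i(a-b)^2}{2\theta d}}\,
 m_j(b)\,\check g(b-i\theta\beta)\,da\,db .
\]
Shift $a\mapsto a-i\tau\theta\alpha$ and $b\mapsto b+i\tau\theta\beta$, with $\tau$
going from $0$ to $1$. No pole is met. At $\tau=1$ the kernel between $\hat f$ and
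$\check g$ is, up to a constant phase,
\[
 \big[q_h(a-i\theta\alpha)e^{\mu a}\big]\;c_0e^{\frac{i(a-b)^2}{2\theta d}}\;
 \big[e^{-\mu b}m_j(b+i\theta\beta)\big],\qquad\mu=\frac{\alpha+\beta}d\in[0,2k_j].
\]
Both brackets are bounded. The same bound holds uniformly in $\tau$, which
justifies the shift. The middle factor is the kernel of a unitary operator, so the
first claim follows. For $0<\mu<2k_j$ both brackets are Schwartz functions. The
kernel is then a Schwartz function of $(a,b)$, and the operator is of trace class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Consider the unital algebra generated by $q$, the $m_j$ and the entries of $M$ and
$\tilde M$. It lies in $\cA(\kappa)$, and by \eqref{riccati} it is stable under
every $\del_\Lambda$. Let $\cI$ be its two-sided ideal generated by all $qm_j$ and
$m_jq$. The derivatives of $q$ and $m_j$ are multiples of $q(1-q)$ and
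$m_j(1-m_j)$, so $\cI$ is also stable. By \eqref{resolvent} it contains the entries
of $R$.

Let $0\le\gamma\le\min_j\gamma_{jN}$ and $\gamma<2\kappa$. By Lemma \ref{overlap},
$e^{\gamma s/2}Ae^{\gamma s/2}$ is bounded for every $A\in\cI$. By \eqref{weight},
every derivative of the function $e^{\gamma t}A(x,t)$ is then the symbol of a
bounded operator, so this function lies in $\cB$. Consequently
\begin{equation}\label{Rbound}
 R\mbox{ and all its derivatives are }O(e^{-\gamma t})\quad\mbox{if }
 0\le\gamma\le\min_j\gamma_{jN},\ \gamma<2\kappa .
\end{equation}
The claim follows from \eqref{recursion} by induction on $N$. Indeed $M=M_+$ for
$N=1$, and removing the last soliton decreases neither $\gamma_0$ nor $\kappa$.
\end{proof}

\subsection{The leading term}

We now assume the hypotheses of (ii). They imply $2\kappa<\gamma_{jN}$ for all
$j<N$. Since $2\kappa\le\gamma_0$ and $\kappa<\kappa_{N-1}$, part (i) shows that
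$\tilde M-\tilde M_+$ and its derivatives are $O(e^{-2\kappa t})$. It remains to
study $R$.

Choose $0<\epsilon<\kappa$ such that $\alpha_\pm=\kappa\pm\epsilon$ satisfy
$\alpha_+<\kappa_{N-1}$ and $2\alpha_+<\min_j\gamma_{jN}$. Define
\[
 \cH=H_{\alpha_-}\cap H_{\alpha_+},\qquad\chi(s)=e^{-\kappa s}1_{s>0},\qquad
 \cD=\cH\oplus\mathbb C\chi\subset H_{\alpha_-}.
\]
The norm on $\cH$ is $\|\rho f\|_2$, where $\rho=e^{\alpha_-s}+e^{\alpha_+s}$, and
$\cD$ carries the direct sum norm. Let $\lambda(f)$ be the coefficient of $\chi$ in
$f\in\cD$. Thus
\begin{equation}\label{tail}
 f(s)=e^{-\kappa s}\big(\lambda(f)1_{s>0}+f_0(s)\big),\qquad
 \|e^{\epsilon|s|}f_0\|_2\le\|f\|_{\cD}.
\end{equation}
The next lemma shows that the pole of $q$ at $x=-i\theta\kappa$ produces such a
tail.

\begin{lem}\label{pole}
Let $\phi(x)$ be $q$ or $q/q_h$ with $h=k_{N-1}$. Then $\phi:\cH\to\cD$ is bounded.
Moreover
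\[
 \lambda(qf)=\frac{i}{2k\theta}\int e^{\kappa s}f(s)\,ds .
\]
\end{lem}

\begin{proof}
Take $f\in C_c^\infty$ and put
\[
 g_\pm(s)=\int_{{\rm Im}\,a=-\theta\alpha_\pm}e^{-ias/\theta}\phi(a)\hat f(a)
 \frac{da}{\sqrt{2\pi\theta}} .
\]
In the strip $-\theta\alpha_+\le{\rm Im}\,a\le0$ the function $\phi$ has a single
simple pole, at $-i\theta\kappa$, and is bounded away from it. Plancherel's theorem
bounds the norm of $g_\pm$ in $H_{\alpha_\pm}$ by a multiple of $\|f\|_\cH$.
Cauchy's theorem gives
\[
 \phi f=g_-=g_++\lambda e^{-\kappa s},\qquad
 \lambda=-\frac i\theta\,({\rm Res}\,\phi)\int e^{\kappa s}f(s)\,ds .
\]
So $\phi f-\lambda\chi$ equals $g_-$ for $s<0$ and $g_+$ for $s>0$, and its norm in
$\cH$ is $O(\|f\|_\cH)$. Also $\lambda=O(\|f\|_\cH)$, because
$e^{\kappa s}/\rho\in L^2$. The result follows by density and from
${\rm Res}\,q=-1/(2k)$.
\end{proof}

For $\mathcal X,\mathcal Y\in\{\cH,\cD\}$, let $\cN(\mathcal X,\mathcal Y)$ be the
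set of operators whose kernel has the form
\[
 \sum_\nu f_\nu(s)\overline{g_\nu(s')},\qquad
 \sum_\nu\|f_\nu\|_{\mathcal X}\|g_\nu\|_{\mathcal Y}<\infty .
\]

\begin{lem}\label{nuclear}
Let $B,B_1$ be linear combinations of entries of $\tilde M$. Then
\[
 nB\in\cN(\cD,\cH),\quad Bn\in\cN(\cH,\cD),\quad B_1nB\in\cN(\cH,\cH),\quad
 q-n\in\cN(\cD,\cD).
\]
\end{lem}

\begin{proof}
By \eqref{resolvent} we can write $B=\sum m_jA_j=\sum A^\circ_jm_j$ with
$A_j,A^\circ_j\in\cA(\kappa_{N-1})$. All elements of $\cA(\kappa_{N-1})$ preserve
$\cH$.

Apply Lemma \ref{overlap} with $h=k_{N-1}$ to the four choices
$\alpha,\beta\in\{\alpha_-,\alpha_+\}$. It shows that $\rho q_hm_j\rho$ is of trace
class, that is, $q_hm_j\in\cN(\cH,\cH)$. Since $q=(q/q_h)q_h$, Lemma \ref{pole}
gives $qB\in\cN(\cD,\cH)$.

Next apply Lemma \ref{overlap} with $h=k$, $\alpha=-\alpha_-$, $\beta=\alpha_+$,
and take the adjoint. It shows that $m_jq$ maps $H_{\alpha_-}$ to $H_{\alpha_+}$.
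Hence $Bq$ and $Bn=Bq(1-Vn)$ map $H_{\alpha_-}$ boundedly into $\cH$. By Lemma
\ref{pole} there is $f\in\cH$ with $\chi-qf\in\cH$. So $B\chi\in\cH$, and $B$ maps
$\cD$ into $\cH$.

These statements apply in particular to $V$. Therefore $nV=q(1-Vn)V$ is bounded on
$\cD$, and $nB=qB-(nV)qB\in\cN(\cD,\cH)$. The second claim follows by taking
adjoints. The third follows from $B_1\cD\subset\cH$, and the fourth from
$q-n=q(Vn)$.
\end{proof}

Fix an expansion of $q-n$ in $\cN(\cD,\cD)$ and put
$r_0=\sum_\nu\lambda(f_\nu)\overline{\lambda(g_\nu)}$.

\begin{lem}\label{positive}
We have $r_0>0$.
\end{lem}

\begin{proof}
Take a real $\varphi\in C_c^\infty$ with integral one, and put
$\varphi_T(s)=e^{\kappa s}\varphi(s-T)$. By \eqref{tail}, $\la\varphi_T,f\ra$ is
$O(\|f\|_\cD)$ uniformly in $T$ and tends to $\lambda(f)$ as $T\to\infty$. Hence
\[
 r_0=\lim_{T\to\infty}\la\varphi_T,(q-n)\varphi_T\ra .
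\]
From $n\le(1+V)^{-1}$ we get
\[
 q-n=q(V-VnV)q\ge\frac{qVq}{1+\|V\|}.
\]
Also $E'+\tilde C\le(1+\|\tilde C\|)(E'+1)$, so $\tilde M\ge m/(1+\|\tilde C\|)$.
Choose $j<N$ with $C_{jN}\neq0$. Then $q-n\ge\mu\,qm_jq$ for some $\mu>0$.

The Gaussian $g=e^{-s^2}$ lies in $\cH$ and in the domain of $E_j$. The
Cauchy-Schwarz inequality gives
\[
 |\la\varphi_T,qg\ra|^2\le\la g,(1+E_j)g\ra\,\la\varphi_T,qm_jq\,\varphi_T\ra .
\]
The left side tends to $|\lambda(qg)|^2$, which is positive by Lemma \ref{pole}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $f,g\in\cD$ let $W_{f,g}$ be the symbol of the kernel $f(s)\overline{g(s')}$.
Insert \eqref{tail} in \eqref{weyl}. The exponentials give $e^{-2\kappa t}$, and
the product of the two step functions gives
\[
 \int_{-2t}^{2t}e^{i\sigma x/\theta}d\sigma=4t\sinc(2tx/\theta).
\]
Each $x$-derivative inserts a factor $i\sigma/\theta$. Each of the three other
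products contains $f_0$ or $g_0$. By \eqref{tail} and the Cauchy-Schwarz
inequality, its absolute integral against $|\sigma|^l$ is
$O(t^l)\|f\|_\cD\|g\|_\cD$ for $t\ge1$. Thus, uniformly in $x$,
\[
 \del_x^lW_{f,g}=e^{-2\kappa t}\Big[4t\,\lambda(f)\overline{\lambda(g)}\,
 \del_x^l\sinc(2tx/\theta)+O(t^l)\|f\|_\cD\|g\|_\cD\Big].
\]
This estimate can be summed over the expansions in Lemma \ref{nuclear}. Since
$\lambda$ vanishes on $\cH$, only the first term of \eqref{R} contributes at leading
order. We obtain (ii) with $r=4r_0/\Delta>0$.
\end{proof}

\section{NC KdV and KP Equations and Soliton Solutions}

\subsection{Multi-soliton solutions}

For $u=2w_x$, the NC KP-I equation reads
\begin{equation}\label{KP}
 (4w_t-w_{xxx}-6w_x\star w_x)_x+3w_{yy}+6i[w_x,w_y]_\star=0 .
\end{equation}
If $w_y=0$, it becomes the NC KdV equation $4u_t=u_{xxx}+3(u\star u)_x$.

Let $p_j$ be complex numbers such that $k_j={\rm Re}\,p_j$ and
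$v_j=k_j^2-3({\rm Im}\,p_j)^2$ satisfy \eqref{order}. With
$\one=(1,\dots,1)^T$ and real constants $\delta_j^0$, put
\begin{equation}\label{sol}
 C_{jl}=\frac1{p_j+\bar p_l},\qquad\delta_j=\delta_j^0-4k_j({\rm Im}\,p_j)\,y,\qquad
 w=\one^TM\one .
\end{equation}
The matrix $C$ is positive definite, being a Gram matrix of distinct exponentials
in $L^2(0,\infty)$. In the KdV case the $p_j=k_j$ are real and $v_j=k_j^2$, so
\eqref{order} is only a choice of labels.

Formula \eqref{sol} is a form of the known quasi-Grammian solution
\cite{Paniak,GN}. We verify it in the manner of \cite{GN}, using bounded operators
only.

\begin{prop}
For every $\theta$, the function $w$ is a real smooth solution of \eqref{KP}, and
it lies in $\cB$ for each $y$.
\end{prop}

\begin{proof}
Put $P=\diag(p_j)$, $Q=-\bar P$ and $\del_\nu=\del_{P^\nu-Q^\nu}$. Then
$\del_x=\del_1$, $\del_y=i\del_2$, $\del_t=\del_3$ and $PC-CQ=\one\one^T$. Use the
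first form of \eqref{riccati} for $P^\nu$ and the second for $Q^\nu$. For
$S_{ij}=\one^TQ^iMP^j\one$ this gives
\[
 \del_\nu S_{ij}=S_{i,j+\nu}-S_{i+\nu,j}-\sum_{a+b=\nu-1}S_{ia}S_{bj}.
\]
With $w=S_{00}$, $A=S_{01}$ and $B=S_{10}$, substitution yields
\begin{align*}
 \del_1(A+B)&=\del_2w+[\del_1w,w],\\
 4\del_3w-\del_1^3w-6(\del_1w)^2&=3\del_2(A+B)-3[\del_2w,w].
\end{align*}
Both sides of the first identity equal $S_{02}-S_{20}-wA-Bw$. Both sides of the
second equal three times
\begin{multline*}
 S_{03}+S_{12}-S_{21}-S_{30}+w(S_{02}-S_{11}-S_{20})-(S_{02}+S_{11}-S_{20})w\\
 -A^2-B^2+Aw^2-w^2B-w(A-B)w .
\end{multline*}
Apply $\del_1$ to the second identity and use the first. The right side becomes
$3\del_2^2w+6[\del_1w,\del_2w]$, which gives \eqref{KP}. Reality follows from
$M=M^*$, and regularity from Proposition \ref{basic}.
\end{proof}

In the KdV case this is the quasi-Wronskian solution of \cite{EGR,HO}, with its
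formal inverse realized as an operator inverse. That solution is defined by the
monic differential operator $\Phi$ of order $N$ which annihilates the functions
$e^{\xi_j}+a_je^{-\xi_j}$, where $\xi_j=k_jx+k_j^3t$. Write the symbol of $\Phi$ as
$\prod_l(z+k_l)\,\big(1-\sum_jh_j/(z+k_j)\big)$, so that $u=2\del_x\sum_jh_j$. The
conditions on $\Phi$ become $(h_1,\dots,h_N)\star(E+C)=\one^T$, where
\[
 E_j=a_j\frac{\prod_{l\ne j}(k_l-k_j)}{\prod_l(k_l+k_j)}\,e^{-2\xi_j}.
\]
Positivity of $E_j$ is the usual regularity condition $(-1)^{j-1}a_j>0$.

\subsection{Asymptotic behavior of the soliton solutions}

Put $\omega_{jl}=(p_j-p_l)/(p_j+\bar p_l)$, so that $0<|\omega_{jl}|<1$ for
$j\ne l$. The commutative asymptotic configurations are
\[
 u_\pm=\sum_{j=1}^N2k_j^2\sech^2\big(k_j(x+v_jt)+\phi_j^\pm\big),\qquad
 \phi_j^\pm=\frac{\delta_j-\log2k_j}2+\sum_{l:\ \pm(l-j)>0}\log|\omega_{jl}| .
\]
Let $X_\pm=x+v_Nt+\phi_N^\pm/k_N$ and $\theta_c=\pi/(k_N\gamma_0)$.

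\begin{thm}\label{kdv}
Let $N\ge2$, let $u=2w_x$ be given by \eqref{sol}, and fix $y$. The following hold
as $t\to\pm\infty$.
\begin{enumerate}
\item[(i)] If $0\le\gamma\le\gamma_0$ and $\gamma<\pi/(k_N\theta)$, then $u-u_\pm$
and all its derivatives are $O(e^{-\gamma|t|})$, uniformly in $x$.
\item[(ii)] If $\theta>\theta_c$, then \eqref{ripple} holds with $r_\pm>0$.
\item[(iii)] If $\theta\le\theta_c$, then
$\limsup e^{\gamma_0|t|}\sup_x|u-u_\pm|>0$.
\end{enumerate}
In particular, \eqref{rate} holds for every $\theta\ne0$.
\end{thm}

\begin{proof}
Steps 1 to 3 treat $t\to+\infty$.

\medskip\noindent{\it Step 1: parts (i) and (ii).}
Let $\Omega=\diag(\omega_{jN})_{j<N}$. For the Cauchy matrix $C$, direct
calculation gives $L^*\one=\Omega\one$ and $\tilde C=\Omega C'\Omega^*$. Hence
\[
 \tilde w:=\one^TL\tilde ML^*\one=\one^T(|\Omega|^{-2}E'+C')^{-1}\one
\]
is the $(N-1)$-soliton solution with phases $\delta_j+2\log|\omega_{jN}|$.
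Iterating this reduction, we get
\begin{equation}\label{wplus}
 w_+:=\one^TM_+\one=\sum_j\Big(E_j\prod_{l>j}|\omega_{jl}|^{-2}+\frac1{2k_j}\Big)^{-1},
 \qquad2\del_xw_+=u_+ .
\end{equation}
Now (i) and (ii) follow from Theorem \ref{main}, with $r_+=4r/\theta$.

\medskip\noindent{\it Step 2: part (iii) when $\gamma_{N-1,N}=\gamma_0$.}
Work in the frame moving with the $N$-th soliton. Put $j=N-1$ and
$\omega=\omega_{jN}$. A subscript $T$ denotes translation by $T$ in time. It fixes
$E_N$ and multiplies $E_l$ by $e^{\gamma_{lN}T}$, where $\gamma_{lN}>\gamma_0$ for
$l<j$.

With $w_0=(E_N+\Delta)^{-1}=(1-q)/\Delta$, block inversion gives
\[
 w=w_0+a^*(E'+D)^{-1}a,\qquad a=\one-cw_0,\qquad D=C'-cw_0c^*\ge\tilde C .
\]
Here $a$ and $D$ are bounded and independent of $T$, and
$a_j=\omega+(1-\omega)q$.

Let $\cG$ be the span of the functions $s^\nu e^{-s^2+zs}$, with $\nu=0,1,\dots$ and
$z\in\mathbb C$. It is invariant under $s$ and all $E_l^{\pm1}$. For
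$g\in\cG^{N-1}$ we have $\|E_T'^{-1}g\|=O(e^{-\gamma_0T})$. Using the resolvent
identity twice, we find for $g,h\in\cG^{N-1}$
\[
 \la g,(E_T'+D)^{-1}h\ra=\la g,E_T'^{-1}h\ra+O(e^{-2\gamma_0T}).
\]
The terms of $w_+-w_0$ in \eqref{wplus} are expanded in the same way. Therefore, if
$f,h,qf,qh\in\cG$,
\begin{equation}\label{limit}
 \lim_{T\to\infty}e^{\gamma_0T}\la f,(w-w_+)_Th\ra
 =\la a_jf,E_j^{-1}a_jh\ra-|\omega|^2\la f,E_j^{-1}h\ra .
\end{equation}

Given $\mu>0$, choose the origin of $x$ so that $q=(1+\mu e^{2kx})^{-1}$. Then
$E_j^{-1}$ is a positive multiple of $F=e^{2k_j(x-d_jt)}$. Take $g=e^{-s^2}$ and
$f=(1+\mu e^{2k\hat x})^2g$. The vectors $f,\ qf,\ sf,\ qsf$ lie in $\cG$. They are
polynomials in $\mu$ with constant terms $g,\ g,\ sg,\ sg$. Since
$u-u_+=(2i/\theta)[s,w-w_+]$, formula \eqref{limit} shows that
\begin{equation}\label{test}
 \lim_{T\to\infty}e^{\gamma_0T}\la f,(u-u_+)_Tf\ra
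\end{equation}
equals a positive factor times a polynomial in $\mu$. The constant term of this
polynomial is
\[
 (1-|\omega|^2)\frac{2i}\theta\la g,[s,F]g\ra=4k_j(1-|\omega|^2)\la g,Fg\ra>0 .
\]
So \eqref{test} is nonzero for small $\mu$.

On the other hand,
\[
 \la f,(u-u_+)_Tf\ra=\frac1{2\pi\theta}\iint(u-u_+)(x,t+T)\,W_{f,f}(x,t)\,dx\,dt ,
\]
and $W_{f,f}$ has Gaussian decay. If $\sup_x|u-u_+|$ were $o(e^{-\gamma_0t})$,
dominated convergence would make \eqref{test} zero. This proves (iii) in the
present case.

\medskip\noindent{\it Step 3: part (iii) when $\gamma_{N-1,N}>\gamma_0$.}
Here $N\ge3$. If $\theta=\theta_c$, Theorem \ref{main} (ii) applies and gives the
claim. If $\theta<\theta_c$, then $\del_xR=o(e^{-\gamma_0t})$ by \eqref{Rbound}. The
solution $\tilde w$ has the same $\gamma_0$ and a larger $\theta_c$. The claim
follows from \eqref{recursion} by induction on $N$.

\medskip\noindent{\it Step 4: negative times.}
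From $EM=1-CM$ we get $(E^{-1}+C^{-1})^{-1}=C-CMC$. Put $b=C^{-1}\one$. The relation
$PC+C\bar P=\one\one^T$ gives $(C^{-1})_{jl}=b_j\bar C_{jl}\bar b_l$. By Cauchy's
determinant formula,
\[
 |b_j|^2=2k_j(C^{-1})_{jj}=4k_j^2\prod_{l\ne j}|\omega_{jl}|^{-2}.
\]
Hence
\[
 w=\one^TC^{-1}\one-\one^T\big(\diag(|b_j|^{-2}E_j^{-1})+\bar C\big)^{-1}\one .
\]
So, at fixed $y$, the function $u(-x,-t)$ is again of the form \eqref{sol}, with
parameters $\bar p_j$ and phases $-\delta_j+2\log|b_j|$. Its outgoing phases are
$-\phi_j^-$. Steps 1 to 3 now give the statements for $t\to-\infty$.
\end{proof}

For two KdV solitons the threshold is $4k_1k_2(k_2^2-k_1^2)\theta=2\pi$, that is,
$[2\xi_1,2\xi_2]_\star=2\pi i$. This is the smallest positive $\theta$ at which
$E_1$ and $E_2$ formally commute.

\section{NC ASDYM Equation and Soliton Solutions}

Take real coordinates $(x_0,x_1,y_0,y_1)$ in split signature, with $x=x_0$ and
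$t=y_1$. As in \cite{HO}, the NC ASDYM equation is the condition
\[
 [D_{x_1}-\zeta D_{x_0},\,D_{y_1}-\zeta D_{y_0}]_\star=0\quad\mbox{for all }\zeta .
\]
For the gauge fields $A_{x_0}=A_{y_0}=0$, $A_{x_1}=K_{x_0}$, $A_{y_1}=K_{y_0}$, it
reduces to
\begin{equation}\label{asdym}
 K_{x_1y_0}-K_{x_0y_1}+[K_{x_0},K_{y_0}]_\star=0 ,
\end{equation}
where subscripts on $K$ denote derivatives. The nonzero field strengths are
$F_{x_0x_1}=K_{x_0x_0}$, $F_{x_0y_1}=F_{y_0x_1}=K_{x_0y_0}$ and
$F_{y_0y_1}=K_{y_0y_0}$.

We use a variant of the quasi-Grammian, or Cauchy matrix, solutions
\cite{NGO,LQYZ,Huang}. Let $k_j,v_j$ satisfy \eqref{order}. Let the $\zeta_j$ be
distinct nonzero real numbers, and let the $a_j$ be distinct real numbers. Put
\[
 \delta_j=\delta_j^0+2k_j\Big(\zeta_jx_1+\frac{v_j}{\zeta_j}y_0\Big),\qquad
 C_{jl}=\frac{a_j-a_l}{\zeta_j-\zeta_l}\quad(j\ne l),
\]
with any diagonal entries that make $C$ positive definite. Each $E_j$ is then the
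exponential of a real linear function with null gradient. Let $b$ be the
$N\times2$ matrix with rows $b_j=(1,a_j)$, and define
\[
 K=b^TMb\,\varepsilon,\qquad K_+=b^TM_+b\,\varepsilon,\qquad
 \varepsilon=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
By \eqref{Mplus}, $K_+$ is a sum of plane walls whose profiles and positions do not
depend on $\theta$. Let $F^+$ be the sum of their field strengths.

\begin{thm}
For every $N\ge2$ and every $\theta>0$, $K$ is a smooth solution of \eqref{asdym} on
$\mathbb R^4$ with gauge group $GL(2,\mathbb C)$. For fixed $x_1,y_0$, the following
hold uniformly in $x$ as $t\to+\infty$.
\begin{enumerate}
\item[(i)] $F-F^+=O(e^{-\gamma t})$ whenever $0\le\gamma\le\gamma_0$ and
$\gamma<\pi/(k_N\theta)$.
\item[(ii)] If $\theta>\theta_c$, then with $X$ and $r>0$ as in Theorem \ref{main},
\[
 F_{x_0x_1}-F^+_{x_0x_1}=\frac{4r}{\theta^2}\,t^3e^{-\pi t/(k_N\theta)}
 \Big[\sinc''\Big(\frac{2tX}\theta\Big)b_N^Tb_N\,\varepsilon+O\Big(\frac1t\Big)\Big].
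\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $Z=\diag(\zeta_j)$ and $\Gamma=[Z,C]=b\varepsilon b^T$. Equating the two forms
of \eqref{riccati} for $\Lambda=Z$ gives $MZ=(Z+M\Gamma)M$. Hence
$\del_{Z\Lambda}M=(Z+M\Gamma)\del_\Lambda M$, and in particular
\[
 M_{x_1}=(Z+M\Gamma)M_{x_0},\qquad M_{y_1}=(Z+M\Gamma)M_{y_0}.
\]
Cross-differentiation gives
$M_{x_1y_0}-M_{x_0y_1}=M_{y_0}\Gamma M_{x_0}-M_{x_0}\Gamma M_{y_0}$. Multiplying by
$b^T$ on the left and by $b\varepsilon$ on the right yields \eqref{asdym}.
Statements (i) and (ii) follow from Theorem \ref{main}, the second with $l=2$.
\end{proof}

Theorem \ref{kdv} covers the KdV $N$-solitons with arbitrary distinct wave numbers
and real phases. For the KP-I and ASDYM equations, the ordering \eqref{order} is a
restriction to an open set of parameters. Other orderings, the KP-II solitons of
\cite{Paniak,HO}, and the ASDYM families of \cite{HO,GHHN} are not treated here. For
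$\theta<\theta_c$ a term of the form \eqref{ripple} would be smaller than the
leading remainder, and we have not isolated it.

\begin{thebibliography}{99}

\bibitem{Beals} R.~Beals, Characterization of pseudodifferential operators and
applications, Duke Math.\ J.\ {\bf 44} (1977) 45.

\bibitem{CT} J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, Commun.\ Math.\ Phys.\ {\bf 34} (1973) 251.

\bibitem{DMH} A.~Dimakis and F.~M\"uller-Hoissen, Noncommutative Korteweg-de-Vries
equation, hep-th/0007074.

\bibitem{EGR} P.~Etingof, I.~Gelfand and V.~Retakh, Factorization of differential
operators, quasideterminants, and nonabelian Toda field equations, Math.\ Res.\
Lett.\ {\bf 4} (1997) 413.

\bibitem{GHHN} C.~R.~Gilson, M.~Hamanaka, S.-C.~Huang and J.~J.~C.~Nimmo, Soliton
solutions of noncommutative anti-self-dual Yang-Mills equations, J.\ Phys.\ A
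{\bf 53} (2020) 404002, arXiv:2004.01718.

\bibitem{GN} C.~R.~Gilson and J.~J.~C.~Nimmo, On a direct approach to
quasideterminant solutions of a noncommutative KP equation, J.\ Phys.\ A {\bf 40}
(2007) 3839, nlin/0701027.

\bibitem{Hamanaka} M.~Hamanaka, Notes on exact multi-soliton solutions of
noncommutative integrable hierarchies, JHEP {\bf 02} (2007) 094, hep-th/0610006.

\bibitem{HH} M.~Hamanaka and S.-C.~Huang, Multi-soliton dynamics of anti-self-dual
gauge fields, JHEP {\bf 01} (2022) 039, arXiv:2106.01353.

\bibitem{HO} M.~Hamanaka and H.~Okabe, Soliton scattering in noncommutative spaces,
arXiv:1806.05188.

\bibitem{Huang} S.-C.~Huang, Asymptotic equivalence between quasi-Grammian and
quasi-Wronskian $N$-soliton solutions of the anti-self-dual Yang-Mills equation,
arXiv:2607.17749.

\bibitem{KM} R.~Kashaev and M.~Mari\~no, Operators from mirror curves and the
quantum dilogarithm, arXiv:1501.01014.

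\bibitem{Kondratev} V.~A.~Kondrat'ev, Boundary problems for elliptic equations in
domains with conical or angular points, Trans.\ Moscow Math.\ Soc.\ {\bf 16} (1967)
227.

\bibitem{LQYZ} S.~Li, C.~Qu, X.~Yi and D.-J.~Zhang, Cauchy matrix approach to the
SU(2) self-dual Yang-Mills equation, Stud.\ Appl.\ Math.\ {\bf 148} (2022) 1703.

\bibitem{NGO} J.~J.~C.~Nimmo, C.~R.~Gilson and Y.~Ohta, Applications of Darboux
transformations to the self-dual Yang-Mills equations, Theor.\ Math.\ Phys.\
{\bf 122} (2000) 239.

\bibitem{Paniak} L.~D.~Paniak, Exact noncommutative KP and KdV multi-solitons,
hep-th/0105185.

\bibitem{SST} N.~Seiberg, L.~Susskind and N.~Toumbas, Space/time non-commutativity
and causality, JHEP {\bf 06} (2000) 044, hep-th/0005015.

\bibitem{Zworski} M.~Zworski, {\it Semiclassical Analysis}, Graduate Studies in
Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

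\end{document}
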